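# Contact curves with general moduli in projective spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $n\ge3$ and large $g$, we determine the degrees in which a general curve of genus $g$ has an unobstructed nondegenerate contact embedding in $\mathbb P^{2n-1}$, and the number of general points at which its values can be prescribed. Just below the critical degree we obtain families of contact curves with the expected number of moduli.

A symplectic form $\omega$ on a vector space $V$ of dimension $2n$ singles out the *contact curves* in $\mathbb P(V)$, those whose tangent lines are isotropic. Classically they are the curves of a linear complex. Through the twistor fibration they also give minimal surfaces in the sphere $S^4=\mathbb{HP}^1$ and in the other quaternionic projective spaces. Bryant [B] showed that every compact Riemann surface is a contact curve in $\mathbb P^3$, and one is led to the Brill–Noether question: in which degrees does a general curve of genus $g$ occur as a nondegenerate contact curve in $\mathbb P^{2n-1}$?

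The contact maps of degree $d$ from a fixed curve have expected dimension
$$E(d,g)=(2n-2)d-2n(g-1).$$
They are permuted by the symplectic group, so the analogue of the Brill–Noether number is
$$\rho_c=E(d,g)-\dim\mathrm{Sp}(V)=(2n-2)d-2ng-n(2n-1).$$
Our main result, Theorem 6.1, says that for $n\ge3$ and $g\ge 3000n^3$ a general curve has a nondegenerate contact embedding, at which the scheme of contact maps is smooth of the expected dimension, exactly when $\rho_c\geq0$. It also solves the corresponding problem in which any number of general points of the curve must go to general points of $\mathbb P^{2n-1}$.

The closest earlier results known to us concern $\mathbb P^3$. There Chi and Mo [CM] bounded the dimension of the space of contact maps of large degree, and Chi [C] found components of the expected dimension in degrees $8g+1+3j$. Rational contact curves in higher dimension are studied in [KL]. Without the contact condition, the problem with prescribed points is treated in [La] and [FL]. For maps from a general curve to a quadric, see [Li].

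As in Sernesi's construction [Se], we attach rational curves to a given curve and smooth the union. The difficulty is that the attached curves impose conditions on the given one, and when $\rho_c=0$ these must remain independent down to the last parameter. We therefore build a tree of rational curves, called a *lock*, which has no deformations of its own and imposes just two or four conditions. Each condition is the vanishing of a Pfaffian on its own set of points, so the conditions can be chosen one at a time. It then suffices to show that a deformation satisfying all possible Pfaffian conditions comes from the symplectic group.

Sections 1 and 2 set up the deformation theory of nodal contact curves. In §3 the contact condition on a rational normal curve is reduced to linear equations, and §4 uses these to construct locks. The curve which carries the locks is described in §5. The existence theorems are proved in §6.

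We do not treat small genus, and we do not classify obstructed contact maps. Example 6.4 shows that in $\mathbb P^5$ such maps, birational onto their images, exist on general curves with $\rho_c<0$. We do not know whether this can happen for embeddings.

**Notational conventions.** We work over $\mathbb C$ and assume $n\ge3$. We write $\mathbb P=\mathbb P(V)$, $G=\mathrm{Sp}(V)$ and $\mathfrak g=\mathfrak{sp}(V)$. The same letter denotes a point of $\mathbb P$ and a vector representing it, and likewise for subspaces. For a map $f$ to $\mathbb P$ we put $L=f^*\mathcal O(1)$.

## 1. Flags and contact configurations

The contact form is $\theta=\omega(v,dv)\in H^0(\Omega_{\mathbb P}(2))$. A nonconstant map $f$ from a smooth curve is *contact* if the section $f^*\theta$ of $K\otimes L^2$ vanishes. This imposes $2d+g-1$ equations on a scheme of dimension at least $\chi(f^*T_{\mathbb P})=2nd-(2n-1)(g-1)$. The difference of these two numbers is $E(d,g)$.

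A *flag* is a pair $(p,T)$, where $T\subset V$ is an isotropic subspace of dimension 2 and $p$ is a point of the line $T$. The flags form a homogeneous variety $\mathrm{Fl}$. A contact immersion has a flag at each point of its source, given by the image point and the tangent line.

Call $(p,T)$ and $(p',T')$ *compatible* if
$$p=p',\qquad T\ne T',\qquad \omega(T,T')=0.$$
The compatible pairs form a $G$-orbit $\Delta\subset \mathrm{Fl}^2$ of codimension $2n$.

A *contact configuration* is a map $f:X\to\mathbb P$ from a connected nodal curve which is a contact immersion on the normalization and has compatible flags at each node. For fixed $X$ these form a scheme. Each node imposes $2n$ equations, so this scheme has dimension at least $E(d,g)$ at every point, where $g$ is the arithmetic genus.

We denote its tangent space at $f$ by $W(f)$. If some component has nondegenerate image, then $\mathfrak g\subset W(f)$. Given smooth points $x_1,\dots,x_k$, let $W(f;x)$ be the subspace of deformations vanishing at all the $x_i$. Its dimension is at least
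$$\chi(d,g,k)=E(d,g)-(2n-1)k.$$
We call $f$ *regular* if equality holds.

**Lemma 1.1.** *Let $Q\subset G$ be the stabilizer of a flag $\varphi=(p,T)$.*

*(i) Let $X,Y\subset\mathbb P$ be curves. Suppose that neither contains $T$, or that $Y\cap T=\{p\}$. Then $hX\cap Y\subset\{p\}$ for general $h\in Q$.*

*(ii) Let $N_\varphi\subset T_\varphi\mathrm{Fl}$ consist of the vectors which fix $p$ and move $T$ inside $T^\perp$. If $\nu\in T_\varphi \mathrm{Fl}$ moves $T$, then the span of $Q\nu$ contains $N_\varphi$.*

*Proof.* (i) The orbits of $Q$ on $\mathbb P$ are the strata of the filtration $p\subset T\subset T^\perp\subset p^\perp\subset\mathbb P$. The last three have dimension at least 3. Apply Kleiman's theorem [Kl] on each orbit other than $\{p\}$.

(ii) The Levi factor of $Q$ is $(\mathbb C^*)^2\times \mathrm{Sp}(T^\perp/T)$. Let $\alpha,\beta$ be the weights of $(\mathbb C^*)^2$ on $p$ and $T/p$. Its weights on $T_\varphi\mathrm{Fl}$ are
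$$\beta-\alpha,\quad-\beta,\quad-\alpha,\quad-2\beta,\quad-\alpha-\beta,\quad-2\alpha ,$$
and each weight space is irreducible under the Levi factor. The first consists of the vectors fixing $T$, and the second is $N_\varphi$. The root vector of weight $\alpha-\beta$ gives nonzero maps $-2\alpha\to-\alpha-\beta\to-2\beta$ and $-\alpha\to-\beta$. The elements of weight $\beta$ give nonzero maps $-2\beta\to-\beta$. So a $Q$-submodule not contained in the first weight space contains the second. ∎

## 2. Smoothing a contact configuration

The form $f^*\theta$ extends to families of nodal curves as a section of $\omega_X\otimes L^2$, where $\omega_X$ is the dualizing sheaf; compare [LV]. Its residue at a node vanishes automatically. We shall divide this residue by the smoothing parameter.

Let $f:X\to\mathbb P$ be a contact configuration with $(X,x_1,\dots,x_k)$ stable. Let $B$ be the base of a versal deformation of this pointed curve, let $\epsilon_1,\dots,\epsilon_\delta$ be the smoothing parameters of the nodes, and let $B_0\subset B$ be their common zero locus.

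**Proposition 2.1.** *There is an analytic germ $Z$ at $f$ in the relative scheme of maps over $B$, with $\dim Z\ge\dim B+E(d,g)$, having the following properties. Over the smooth curves it is the scheme of contact maps. Over $B_0$ it is the scheme of contact configurations.*

*Proof.* The relative scheme of maps has dimension at least $\dim B+\chi(f^*T_{\mathbb P})$ at $f$ [Ko, II.1.7]. Since $L$ has positive degree on every component, the spaces $H^0(\omega_X\otimes L^2)$ form a vector bundle of rank $2d+g-1$ near $f$. The form $f^*\theta$ is a section of this bundle.

Near a node write the family as $zw=\epsilon$, and trivialize $L$ by a linear form. A section of $\omega_X\otimes L^2$ has a unique expansion
$$\Big(c_0+\sum_{j>0} c_jz^j+\sum_{j>0} c_{-j}w^j\Big)\frac{dz}z .$$
At $f$ the functional $c_0$ is the residue. The $\delta$ residues are independent, because $H^1(K\otimes L^2)=0$ on the normalization. Complete the $\delta$ functionals $c_0$ to a system of fibre coordinates on the bundle.

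Write the map near the node as $F=a_0+\sum_{j>0} a_jz^j+\sum_{j>0} b_jw^j$. Then
$$c_0(f^*\theta)=-2\epsilon\psi,\qquad \psi=\sum_{j>0}j\epsilon^{j-1}\omega(a_j,b_j).$$
Define $Z$ by the $\delta$ functions $\psi$ and the other $2d+g-1-\delta$ coordinates of $f^*\theta$. The dimension bound and the assertion about smooth curves follow. Over $B_0$ the equations say that $f^*\theta=0$ and that $\omega(a_1,b_1)=0$ at each node, which is compatibility. ∎

Say that $(d,g,k)$ is *attained* if there is a regular contact configuration with these invariants which is a nondegenerate embedding of a stable pointed curve.

**Corollary 2.2.** *Suppose $(d,g,k)$ is attained. Then for a general $k$-pointed curve $(C,x_1,\dots,x_k)$ of genus $g$ and general $P_1,\dots,P_k\in\mathbb P$, there is a regular nondegenerate contact embedding of $C$ of degree $d$ taking each $x_i$ to $P_i$.*

*Proof.* The differential of $Z\to B\times\mathbb P^k$ at $f$ has kernel $W(f;x)$, of dimension $\chi(d,g,k)$. By the dimension bound, $Z$ is smooth and the map is a submersion. Being a nondegenerate embedding is an open condition. So the conclusion holds on a nonempty Euclidean open set of data, and hence, by constructibility, for general data. ∎

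Here and below, $\mathbb P^k$ in such a product means the $k$-fold product of $\mathbb P$.

## 3. Contact rational normal curves

A *piece* is a contact configuration whose source is a tree of rational curves with $m$ marked smooth points, its *terminals*. It is *attached to* $\varphi\in\mathrm{Fl}^m$ if its flag at the $i$th terminal is compatible with $\varphi_i$ for every $i$. For a fixed marked source, the scheme $\mathcal A$ of attached pairs $(f,\varphi)$ satisfies, at every point,
$$\dim\mathcal A\ge\dim\mathrm{Fl}^m+E(d,0)-2nm.\tag{3.1}$$
A *motion* is a tangent vector to $\mathcal A$ which fixes $\varphi$. The piece is *rigid* if it has no nonzero motion.

Fix distinct $t_1,\dots,t_e\in\mathbb C$. A map $\mathbb P^1\to\mathbb P$ of degree $e$ has a lift, unique up to a scalar, of the form
$$f(t)=v_0+\sum_{i=1}^e\frac{v_i}{t-t_i}.$$
Its flag at $t_i$ is $(v_i,\langle v_i,w_i\rangle)$, where
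$$w_i=v_0+\sum_{j\ne i}\frac{v_j}{t_i-t_j}.$$
Sums over $j$ run from 1 to $e$. The function $\omega(f,f')$ vanishes at infinity, and its principal part at $t_i$ is
$$\frac{\omega(v_i,w_i)}{(t-t_i)^2}-\frac2{t-t_i}\sum_{j\ne i}\frac{\omega(v_i,v_j)}{(t_i-t_j)^2}.$$

Take the $t_i$ as terminals and let $\varphi_i=(p_i,T_i)$. Apart from open conditions, $\mathcal A$ is therefore defined by
$$v_i=\lambda_ip_i,\qquad M\lambda=0,\qquad w_i\in T_i^\perp\qquad(1\le i\le e),\tag{3.2}$$
where $M$ is the skew matrix with entries
$$M_{ij}=\frac{\omega(p_i,p_j)}{(t_i-t_j)^2}\qquad(i\ne j).$$
For fixed flags these equations are linear in $(v_0,\lambda)$.

**Lemma 3.1.** *Let $2\le e\le n$, or let $e$ be odd with $3\le e\le2n-1$. For any distinct $t_i$ there is a piece $R$ as above, attached to flags $(p_i,T_i)$ with $p_i=v_i$ and $T_i=\langle p_i,y_i\rangle$, such that:*

*(i) $v_0,\dots,v_e$ are independent, so that $R$ is a rational normal curve;*

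*(ii) $M$ has corank 1 for odd $e$ and corank 2 for even $e$;*

*(iii) any $\min(e,2n-e)$ of the $y_i$ are independent modulo $U=\langle p_1,\dots,p_e\rangle$;*

*(iv) $T_i\cap R=\{p_i\}$ for every $i$.*

*Proof.* The contact equations are linear in the Gram matrix of $v_0,\dots,v_e$. Their solutions correspond bijectively to the skew matrices $M$ with $M(1,\dots,1)^t=0$. Choose a general solution. It satisfies (ii).

For odd $e$ the Gram matrix is nondegenerate, since the $\mathrm{SL}_2$-invariant form on $\mathrm{Sym}^e\mathbb C^2$ gives a nondegenerate solution. For even $e\ge4$ it is nonzero. An alternating form of rank $2s$ on a space of dimension $e+1$ embeds in $V$ when $e+1-s\le n$. This holds in all our cases, which gives (i).

Choose $y_i$ general in $H_i=\langle v_i,w_i\rangle^\perp$. The lines through $p_i$ in $H_i$ form a family of dimension $2n-4\ge2$. So $T_i$ is neither tangent nor secant to $R$, which gives compatibility and (iv).

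By Rado's theorem on independent transversals [R], assertion (iii) follows if no $H_i$ lies in $U$ and
$$\dim (H_i+H_j+U)/U\ge\min(e,2n-e)\qquad\text{for } i\ne j.$$
For $e\ge3$ the tangent lines of $R$ are disjoint, so $H_i+H_j=V$. For $e=2$ this sum is a hyperplane, which suffices.

It remains to see that $H_i\not\subset U$. This is clear from dimensions unless $e=2n-1$. In that case $H_i\subset U$ would give $U^\perp\subset U\cap\langle v_i,w_i\rangle=\langle v_i\rangle$. The $i$th row of $M$ would then vanish, contradicting (ii). ∎

For even $e\le n$, let $\Phi_t$ be the Pfaffian of $M$, regarded as a section of a line bundle on $\mathrm{Fl}^e$. Since $M\lambda=0$, it vanishes on the scheme $\mathcal A$.

**Lemma 3.2.** *The hypersurface $\Phi_t=0$ is irreducible.*

*Proof.* The dependent $e$-tuples have codimension at least 2 in $V^e$. On the independent ones, $M$ defines a surjective submersion to the space of skew matrices. Its fibres are $G$-orbits by Witt's theorem. The Pfaffian of the generic skew matrix is irreducible. ∎

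**Lemma 3.3.** *Let $e$ be odd with $n\le e\le 2n-1$, let $R$ be as in Lemma 3.1, and put $r=2(e-n)$.*

*(i) $R$ is rigid.*

*(ii) If $e=n$, every tangent vector to $\mathrm{Fl}^e$ at $\varphi$ lifts to $\mathcal A$.*

*(iii) There are vectors $\nu_j\in N_{\varphi_j}$, for $1\le j\le r$, which are independent modulo the image of the tangent space of $\mathcal A$.*

*Proof.* For $j\le r$ choose $\eta_j\in T_j^\perp$ with $\omega(\eta_j,w_j)=1$, and let $\nu_j$ be given by $\dot y_j=\eta_j$. Consider a tangent vector to $\mathcal A$ lying over $\sum a_j\nu_j$, and put $a_j=0$ for $j>r$.

The $p_i$ are fixed, so $M\dot\lambda=0$. After rescaling we have $\dot\lambda=0$. The remaining equations in (3.2) give
$$\omega(p_i,\dot v_0)=0,\qquad \omega(y_i,\dot v_0)=-a_i .$$
Since $e-r=2n-e$, the vectors $p_1,\dots,p_e,y_{r+1},\dots,y_e$ span $V$. Hence $\dot v_0=0$ and all $a_j=0$. This proves (i) and (iii). Assertion (ii) follows from (i) and (3.1). ∎

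## 4. Levers and locks

The curve in Lemma 3.3 imposes $r$ conditions on the flags to which it is attached. We shall pass these conditions on to $r$ auxiliary pieces, each of which has a single motion. Put
$$a=n\ \text{ for even } n,\qquad a=n-1\ \text{ for odd } n.$$
Thus $a$ is even.

**Lemma 4.1.** *For any distinct $t_1,\dots,t_a$ there is an embedded attached piece $S$, called a lever, with the following properties.*

*(i) One component has degree $a$ and has terminals $t_1,\dots,t_a$.*

*(ii) The motions of $S$ are the multiples of a single motion $\kappa$.*

*(iii) At a general point of some component which is not a line, $\kappa$ moves the tangent line.*

*For even $n$ the lever has degree $n$ and has $n$ terminals. For odd $n$ it has degree $2n$ and has $2n-1$ terminals.*

*Proof.* Any nonzero first-order deformation $\dot f$ of a parametrized rational normal curve of degree at least 2 moves the general tangent line. Otherwise $\dot f=uf+u_1f'$ for rational functions $u,u_1$, with $u_1f''\in\langle f,f'\rangle$. Then $u_1=0$ and $u$ is constant. So (iii) will follow if $\kappa$ is nonzero on such a component.

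If $n$ is even, take the curve of Lemma 3.1 with $e=n$. Then $V=\bigoplus T_i$, so (3.2) determines $v_0$ uniquely for each $\lambda$ in the 2-dimensional space $\ker M$. This gives (ii) and (iii).

Suppose $n$ is odd. Start with the curve $R$ of Lemma 3.1 for $e=a$. The $T_i$ are independent. So the space $\Sigma$ of solutions of (3.2) is an extension of $\ker M$ by the 2-dimensional space $K_0=(\sum T_i)^\perp$ of constant solutions.

Choose a general $t_*$ and write $q=f(t_*)$ and $q'=f'(t_*)$. Choose $p_*$ general in $\langle q,q'\rangle^\perp$, and then $y_*$ general in $\langle p_*,q\rangle^\perp$. Add to $R$ the line $\ell=\langle q,p_*\rangle$, which meets $R$ only at $q$. Give it a terminal at $p_*$, attached to the flag $(p_*,\langle p_*,y_*\rangle)$. A motion of $R\cup\ell$ restricts to an element $\dot f\in\Sigma/\langle f\rangle$ satisfying
$$\omega(p_*,\dot f'(t_*))=0,\qquad\omega(p_*,\dot f(t_*))=0,\qquad\omega(y_*,\dot f(t_*))=0.\tag{4.1}$$

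We claim that $\dot f=0$. We have $\langle q,q'\rangle\cap U=\langle q'\rangle$. So if $\mu\in\ker M$ is not proportional to $\lambda$, the vector $\sum\mu_ip_i/(t_*-t_i)^2$ lies outside $\langle q,q'\rangle$. It therefore pairs nontrivially with $p_*$. The first equation in (4.1) thus forces $\dot f\in K_0$ modulo $f$.

Next, $q\notin K_0$, so $K_0\ne\langle q,q'\rangle$ and $\omega(p_*,\cdot)$ is nonzero on $K_0$. Also $p_*\notin K_0+\langle q\rangle$, since $2n-2>3$. Hence $K_0\cap\langle p_*,q\rangle=0$, so $\omega(y_*,\cdot)$ is nonzero on $K_0\cap p_*^\perp$. This proves the claim.

The only motions of $R\cup\ell$ are consequently the reparametrizations of $\ell$ fixing $q$ and $p_*$. Now take the curve $R'$ of Lemma 3.1 with $e=n$. Move it by $G$ so that its first terminal is attached to the flag of $\ell$ at a third point. By Lemmas 1.1(i) and 3.1(iv), we may assume that $S=R\cup\ell\cup R'$ is embedded. By Lemma 3.3 the reparametrization of $\ell$ extends uniquely to a motion of $S$. It is nonzero on $R'$, since it moves the node $\ell\cap R'$. ∎

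Define $r$, $D$ and $\gamma$ by
$$(r,D,\gamma)=\begin{cases}(2,\ 3n+1,\ 3n-2)&n\text{ even},\\(4,\ 9n+2,\ 9n-7)&n\text{ odd}.\end{cases}$$
In both cases
$$(2n-2)D-2n\gamma=-r,\qquad \gamma<9n,\qquad r/\gamma>4/(9n).\tag{4.2}$$

Let $t^1,\dots,t^r$ be $a$-tuples, each with distinct entries. Apply the Pfaffians $\Phi_{t^1},\dots,\Phi_{t^r}$ to $r$ disjoint sets of factors of $\mathrm{Fl}^{\gamma+1}$, and let $Y$ be their common zero locus. By Lemma 3.2 it is irreducible of codimension $r$.

**Proposition 4.2.** *There are a tree with $\gamma+1$ terminals and a dense $G$-invariant open set $Y^\circ\subset Y$ with the following properties. To each point of $Y^\circ$ is attached a rigid embedded piece of degree $D$ with this source. The $r$ Pfaffians vanish on the corresponding scheme $\mathcal A$.*

We call these pieces *locks*.

*Proof.* Take $R$ as in Lemma 3.3, with $e=n+1$ for even $n$ and $e=n+2$ for odd $n$. Then $2(e-n)=r$.

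For $1\le j\le r$ take a lever $S_j$ for the tuple $t^j$, with motion $\kappa_j$. Move it by $G$ so that its flag at a point as in Lemma 4.1(iii) is $\varphi_j$. It may still be moved by any element $h_j$ of the stabilizer of $\varphi_j$. Join the curves $h_jS_j$ to $R$ at its first $r$ terminals. The result is a piece of degree $D$ with $\gamma+1$ terminals. It is embedded for general $h_j$, by Lemma 1.1(i).

Let $\mathcal K$ be the cokernel appearing in Lemma 3.3(iii). Let $\bar\kappa_j(h_j)\in\mathcal K$ be the class of the velocity which $h_j\kappa_j$ gives to $\varphi_j$. By Lemma 1.1(ii), as $h_j$ varies these classes span a subspace containing the class of $\nu_j$. The classes of the $\nu_j$ are independent. By multilinearity,
$$\bar\kappa_1(h_1)\wedge\dots\wedge\bar\kappa_r(h_r)\ne0$$
for general $h_1,\dots,h_r$. A motion of the whole piece therefore vanishes on every lever. It then vanishes on $R$ by Lemma 3.3(i). So the piece is rigid.

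The Pfaffians vanish on $\mathcal A$ by Lemma 4.1(i). By (3.1) and (4.2) we have $\dim\mathcal A\ge\dim Y$. Rigidity says that $\mathcal A\to Y$ is unramified at our piece. The open set of rigid embedded pieces thus dominates the irreducible variety $Y$. ∎

## 5. A flexible binary curve

Let $f:\mathbb P^1\to\mathbb P$ be a contact immersion of degree $d$, and let $\mathcal T\subset V\otimes\mathcal O$ be its rank 2 bundle of tangent lines. Using a polynomial lift of $f$, put
$$\beta(x,y)=\omega(f(x),f(y)).$$
This is a skew form of bidegree $(d,d)$. The contact condition makes it vanish to order at least 2 on the diagonal, hence by skewness to order at least 3.

Put $N=30n$. Call $f$ *flexible* if it is nondegenerate, if every summand of $\mathcal T^\perp\otimes L$ has degree at least $2N$, and if $\beta$ vanishes to order exactly 3 on the diagonal. These are open conditions.

**Lemma 5.1.** *Let $d\ge6N$. Flexible maps of degree $d$ exist, and they are regular. For such a map and any $N$ distinct points of $\mathbb P^1$, the evaluation $W(f)\to\bigoplus T\,\mathrm{Fl}$ of flags at these points is surjective.*

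*Proof.* Choose exponents
$$m_1=0,\quad m_2=1,\quad m_i=\lfloor d/3\rfloor+i-3\ \ (3\le i\le n),\quad m_{2n+1-i}=d-m_i .$$
Choose nonzero $c_1,\dots,c_n$ with $\sum c_i(d-2m_i)=0$ and $\sum c_i(d-2m_i)^3\ne0$. Take a basis $b_1,\dots,b_{2n}$ of $V$ with $\omega(b_i,b_{2n+1-i})=c_i$ for $i\le n$, and $\omega(b_i,b_j)=0$ for $i+j\ne2n+1$. Then $f=\sum t^{m_i}b_i$ is a nondegenerate contact immersion, and $\beta$ has order exactly 3 on the diagonal.

We use the three-term relations of a monomial curve, as in [Sa] and [CR]. For $1\le i\le2n-2$, the covector
$$(m_{i+2}-m_{i+1})\,t^{m_{i+2}-m_i}\,b_i^*-(m_{i+2}-m_i)\,t^{m_{i+2}-m_{i+1}}\,b_{i+1}^*+(m_{i+1}-m_i)\,b_{i+2}^*$$
annihilates $f$ and $f'$. These covectors generically generate $\mathcal T^\perp$, and their degrees are at most $d-\lfloor d/3\rfloor$. So the summands of $\mathcal T^\perp\otimes L$ have degree at least $\lfloor d/3\rfloor\ge2N$, and $f$ is flexible.

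Now let $f$ be any flexible map. An element of $W(f)$ is a section $\sigma$ of $V\otimes L$, taken modulo $f$, with
$$\omega(\sigma,f')+\omega(f,\sigma')=0.$$
Put $u=\omega(f,\sigma)\in H^0(L^2)$. The equation becomes $\omega(f',\sigma)=u'/2$. So it prescribes the image of $\sigma$ in $(V/\mathcal T^\perp)\otimes L$ in terms of the 1-jet of $u$, in a way that is independent of the trivialization.

Since $H^1(\mathcal T^\perp\otimes L)=0$, every $u$ occurs. As $\deg\mathcal T^\perp=2-2d$, we get
$$\dim W(f)=h^0(\mathcal T^\perp\otimes L)+h^0(L^2)-1=E(d,0).$$

Finally, let tangent vectors to $\mathrm{Fl}$ be given at $x_1,\dots,x_N$. Represent them by deformations $\sigma_i=A_if$ with $A_i\in\mathfrak g$. Choose $u$ agreeing with $\omega(f,\sigma_i)$ on the divisor $3x_i$ for every $i$, and lift it to some $\sigma$. On $2x_i$ the difference $\sigma-\sigma_i$ is a section of $\mathcal T^\perp\otimes L$. A global section of this bundle removes all these differences. ∎

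Fix integers $d_1,d_2\ge6N$ and $h$ with $2n\le h<11n$. Let $\Gamma$ be the curve of genus $h$ obtained by joining two copies of $\mathbb P^1$ at $h+1$ points. Let $\mathcal F$ be the scheme of contact configurations on $\Gamma$ whose components are flexible of degrees $d_1$ and $d_2$.

By Lemma 5.1, the flags of either component at the nodes range over a dense open subset of $\mathrm{Fl}^{h+1}$. The variety $\Delta^{h+1}$ is irreducible and maps onto both factors, so $\mathcal F$ is nonempty. The lemma also shows that $\mathcal F$ is smooth of dimension $E(d_1+d_2,h)$. Moreover, evaluation at the nodes and at any $s\le19n$ distinct smooth points gives a submersion
$$\mathcal F\longrightarrow\Delta^{h+1}\times\mathrm{Fl}^s.\tag{5.1}$$
In particular, identifying two given points of $\Gamma$ has codimension $2n-1>2$. So a general member of $\mathcal F$ is an embedding.

**Proposition 5.2.** *Let $f\in\mathcal F$ be general and let $\sigma\in W(f)\setminus\mathfrak g$. Outside any given finite subset of $\Gamma$ there are distinct points $z_1,\dots,z_a$, and there is an $a$-tuple $t$ with distinct entries, such that at these points*
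$$\Phi_t=0,\qquad \partial\Phi_t/\partial z_1\ne0,\qquad \sigma(\Phi_t)\ne0 .$$

*Proof.* On each component, the divisor of $\beta$ consists of three times the diagonal and a reduced curve. Indeed, by (5.1) and generic smoothness, this divisor is smooth away from the diagonal and from the rulings over the nodes. It contains no ruling, because the component is nondegenerate.

The derivative
$$\dot\beta=\omega(\sigma(x),f(y))+\omega(f(x),\sigma(y))$$
also vanishes to order at least 3 on the diagonal. Suppose that it vanishes on the reduced curve. Then it is a constant multiple of $\beta$. After changing $\sigma$ by a multiple of $f$, we have $\dot\beta=0$. Taking $2n$ values of $y$ for which the $f(y)$ form a basis shows that $\sigma=Af$ for a linear map $A$. The identity $\dot\beta=0$ then gives $A\in\mathfrak g$.

If this happens on both components, the difference of the two elements of $\mathfrak g$ fixes the images of the nodes. These are $h+1\ge2n+1$ general points, so the difference is zero and $\sigma\in\mathfrak g$, contrary to hypothesis.

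Hence on one component there are distinct $z_1,z_2$, avoiding the given finite set, with
$$\beta=0,\qquad\partial\beta/\partial z_1\ne0,\qquad\dot\beta\ne0 .$$
Choose $z_3,\dots,z_a$ general on this component, and put $t_{2j-1}=j$ and $t_{2j}=j+\tau$. Then $\tau^a\Phi_t$ is holomorphic at $\tau=0$, where its value is $\prod_j\beta(z_{2j-1},z_{2j})$. For small $\tau\ne0$, the implicit function theorem gives a nearby $z_1$ with the three required properties. ∎

## 6. Existence results

Let $s_k$ be the dimension of the stabilizer in $G$ of $k$ general points of $\mathbb P$. Thus
$$s_k=\begin{cases}n(2n+1)-k(2n-1)&k\le3,\\[2pt] \binom{2n-k+1}2&3\le k\le2n,\\[2pt] 0&k\ge2n.\end{cases}$$

**Theorem 6.1.** *Let $n\ge3$, $g\ge3000n^3$ and $k\ge0$. Let $(C,x_1,\dots,x_k)$ be a general pointed curve of genus $g$, and let $P_1,\dots,P_k$ be general points of $\mathbb P^{2n-1}$. There is a regular nondegenerate contact embedding $f:C\to\mathbb P^{2n-1}$ of degree $d$ with $f(x_i)=P_i$ for all $i$ if and only if*
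$$(2n-2)d-2n(g-1)-(2n-1)k\ \ge\ s_k .$$
*In particular, a general curve of genus $g$ has a regular nondegenerate contact embedding of degree $d$ if and only if*
$$d\ \ge\ \frac{2ng+n(2n-1)}{2n-2}.$$

*Proof.* The inequality reads $\chi(d,g,k)\ge s_k$. It is necessary because $W(f;x)$ contains the Lie algebra of the stabilizer. For the converse it suffices, by Corollary 2.2, to show that $(d,g,k)$ is attained.

**Step 1: Bounding the number of marked points.** We show that if $(d,g,k)$ is attained, then so is $(d+2n-1,\ g,\ k+2n-2)$.

By Corollary 2.2 we may start from a smooth curve $C$. Take $R$ as in Lemma 3.1 with $e=2n-1$. Move it by $G$ so that its first terminal is attached to the flag of $C$ at an unmarked point. By Lemma 1.1(i) we may assume that $C\cup R$ is embedded. Mark the other $2n-2$ terminals.

Consider a deformation vanishing on $C$ and at the new marked points. By (3.2) we may take $\dot\lambda=0$, and then $\dot v_0$ is orthogonal to $p_1,\dots,p_{2n-1},y_1$. These vectors span $V$, so the deformation is zero. Thus $\dim W(f;x)$ has not increased. Since $\chi$ is unchanged, the new configuration is regular.

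As $s_k=0$ for $k\ge2n$, we may now assume $k\le4n$.

**Step 2: The numerical data.** Write
$$g=h+m\gamma,\qquad 2n\le h<2n+\gamma,\qquad d_0=d-mD .$$
By (4.2),
$$E(d_0,h)=E(d,g)+rm,\tag{6.1}$$
and therefore
$$(2n-2)d_0=E(d,g)+rm+2n(h-1)\ \ge\ E(d,g)+\frac{4g}{9n}.\tag{6.2}$$
Since $E(d,g)\ge0$, we get $d_0\ge360n=12N$.

Write $d_0=d_1+d_2$ with $d_i\ge6N$, and take a general $f\in\mathcal F$ as in §5. Mark $k$ smooth points $x_1,\dots,x_k$ of $\Gamma$. By (5.1) we may assume that their images are general, and
$$\dim W(f;x)=\chi(d,g,k)+rm,\qquad\dim\big(W(f;x)\cap\mathfrak g\big)=s_k .$$

**Step 3: Choosing the Pfaffians.** We choose successively $rm$ disjoint $a$-tuples of unmarked smooth points of $\Gamma$, each with a tuple $t$. We require that the corresponding Pfaffians vanish, that each has a simple zero in its first variable, and that their differentials are independent on $W(f;x)$.

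Suppose fewer than $rm$ have been chosen. The common kernel of their differentials has dimension greater than $\chi(d,g,k)\ge s_k$. It therefore contains some $\sigma\notin\mathfrak g$, and Proposition 5.2 supplies the next tuple.

Divide the tuples into $m$ groups of $r$. Enlarge each group to a set of $\gamma+1$ points by adding new unmarked smooth points of $\Gamma$. The flags at the $j$th set give a point of a variety $Y_j$ as in Proposition 4.2.

**Step 4: Attaching the locks.** Let $f$ vary in a small neighbourhood in $\mathcal F$. Let the first point of each tuple move so that its Pfaffian continues to vanish, and keep all other points fixed. This defines holomorphic maps $u_j$ from the neighbourhood to $Y_j$. The independence obtained in Step 3 persists.

A deformation of $f$ whose flag velocities are tangent to $Y_j$ does not move the points of the $j$th set. Since $2(\gamma+1)\le19n$, it follows from (5.1) that the following maps are submersions:

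- each $u_j$;
- each pair $(u_i,u_j)$ with $i\ne j$;
- each $u_j$ together with evaluation at any point of $\Gamma$ outside the $j$th set.

Take $f$ general in the neighbourhood. The first property gives $u_j(f)\in Y_j^\circ$, so a lock can be attached at the $j$th set. Only finitely many locks are attached to a given point of $Y_j^\circ$, because they are rigid.

General $G$-translates of two curves in $\mathbb P$ are disjoint. So the second property shows that the locks are pairwise disjoint.

By the third property, the condition that another point of $\Gamma$ map into the $j$th lock has codimension at least $2n-2>1$ in $\mathcal F\times\Gamma$. Hence each lock meets $f(\Gamma)$ only at its terminals.

We obtain a nondegenerate embedded contact configuration $F:X\to\mathbb P$, of degree $d_0+mD=d$ and genus $h+m\gamma=g$. Every component contains at least three nodes, so $X$ is stable.

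**Step 5: Conclusion.** The locks are rigid, so restriction to $\Gamma$ is injective on $W(F;x)$. By Proposition 4.2 its image is annihilated by the differentials of the $rm$ Pfaffians. These are independent on $W(f;x)$, so
$$\dim W(F;x)\le\dim W(f;x)-rm=\chi(d,g,k).$$
Thus $F$ is regular. ∎

Give $\mathbb P^{2n-1}$ the Fubini–Study metric in which lines have area $4\pi$. Give $\mathbb{HP}^{n-1}$ the metric for which the twistor fibration is a Riemannian submersion.

**Corollary 6.2.** *Let $n\ge3$, $g\ge3000n^3$ and $\rho_c\ge0$. A general compact Riemann surface of genus $g$ has a conformal minimal immersion in $\mathbb{HP}^{n-1}$ of area $4\pi d$ whose image lies in no quaternionic hyperplane.*

*Proof.* The horizontal distribution of the twistor fibration is the contact distribution. A horizontal holomorphic immersion projects to a harmonic immersion with the same induced metric; see [EW] and [KL]. The preimage of a quaternionic hyperplane is a proper linear subspace. ∎

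The same construction works somewhat below the critical degree.

**Theorem 6.3.** *Let $n\ge3$, $g\ge3000n^3$ and $-g/(5n)\le\rho_c<0$. The scheme of smooth nondegenerate contact curves of degree $d$ and genus $g$ in $\mathbb P^{2n-1}$ has a generically smooth component of dimension $3g-3+E(d,g)$ whose image in $\mathcal M_g$ has codimension exactly $-\rho_c$.*

*Proof.* Inequality (6.2) gives $(2n-2)d_0\ge11g/(45n)$, so again $d_0\ge360n$. Follow the preceding proof with $k=0$.

By (6.1) we now have $rm>\dim W(f)/\mathfrak g$. In Step 3, choose Pfaffians until the common kernel of their differentials is $\mathfrak g$. Choose the remaining ones by applying Proposition 5.2 to any $\sigma\notin\mathfrak g$. Step 4 is unchanged, and it produces $F$ with $W(F)=\mathfrak g$.

Let $Z$ be the germ given by Proposition 2.1, and let $Z_0$ be its restriction to $B_0$. By rigidity of the locks, a tangent vector to $Z_0$ is determined by its image in $TB_0$ and its restriction to $\Gamma$. These data lie in a space of dimension $\dim B_0+E(d_0,h)$, and they satisfy the $rm$ linearized Pfaffian equations. These equations are independent, since moving the first point of one tuple along $\Gamma$ changes its Pfaffian and no other. Hence
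$$\dim T_FZ_0\le\dim B_0+E(d,g).$$

By the dimension bound in Proposition 2.1, $Z$ is smooth of dimension $3g-3+E(d,g)$, and the $\epsilon_i$ are part of a coordinate system on it. A general point of $Z$ is therefore an embedding of a smooth curve. By semicontinuity, the differential of $Z\to B$ has kernel $\mathfrak g$ there. Its rank is $3g-3+\rho_c$. ∎

**Example 6.4.** Let $V=\mathbb C^2\otimes\mathrm{Sym}^2\mathbb C^2$, with the product of the $\mathrm{SL}_2$-invariant forms on the two factors. The surface
$$\mathbb P^1\times\mathbb P^1=\{u\otimes v^2\}\subset\mathbb P^5$$
is everywhere tangent to the contact distribution.

A general curve of even genus $g\ge4$ has two distinct pencils of degree $g/2+1$. Neither factors through an intermediate curve. Together they map the curve birationally onto a curve of bidegree $(g/2+1,\,g/2+1)$ on this surface. The resulting contact map to $\mathbb P^5$ is nondegenerate of degree $d=3g/2+3$, and
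$$\rho_c=4d-6g-15=-3 .$$
So the numerical condition of Theorem 6.1 does not bound the degree of arbitrary birational contact maps.
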